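\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tt}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}
\title{The Centre and the Prime Spectrum for Plane Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a coalgebra over an algebraically closed field $K$ whose dual $C^*=K\langle\!\langle x,y\rangle\!\rangle/(\varphi)$ is a noncommutative regular local ring of dimension two. We prove that the centre of $C^*$ is either $K$ or a power series ring in two variables, as conjectured by Van den Bergh and Van Gastel. The two variables can be taken to be reduced norms of generators of $C^*$, and we find all possible ranks of $C^*$ over its centre. We then study the minimal infinite dimensional subcoalgebras of $C$, which correspond to the height one primes of $C^*$. In characteristic zero there are only finitely many, unless $C^*$ is finite over its centre. In every positive characteristic this dichotomy fails: there are examples with trivial centre in which $C$ is the sum of infinitely many such subcoalgebras.
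\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field and $C$ an infinite dimensional colocal $K$-coalgebra. M.C. Iovanov proved in \cite{I1} that the rational part splits off in all finitely generated $C^*$-modules exactly when $C$ is a chain coalgebra, that is, when $C^*\simeq K[[x]]$. In \cite{I2} he solved this splitting problem for arbitrary coalgebras. Thus in dimension one there is a single regular colocal coalgebra. Its dual is commutative, and its proper subcoalgebras are finite dimensional.

In dimension two the corresponding algebras are the rings $R=K\langle\!\langle x,y\rangle\!\rangle/(\varphi)$, where the series $\varphi$ begins with a nondegenerate quadratic term. We call them plane algebras, and their continuous duals plane coalgebras. They occur as complete local rings of noncommutative surfaces (see \cite{A2}, \cite{VV1}). As the higher terms of $\varphi$ are arbitrary, one does not expect a list, and the first things to determine are the centre of $R$ and its prime ideals. M. Van den Bergh and M. Van Gastel conjectured in \cite{VV2} that the centre, when it is not $K$, is a power series ring in two variables, and they proved this for Ore extensions. In characteristic zero, maximal orders of global dimension two were classified by M. Artin \cite{A1}. The difficulty lies in characteristic $p$, where the degree of $R$ over its centre may be divisible by $p$ and the ramification is wild.

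Our main result is a proof of this conjecture, with no analysis of ramification. If $R$ has a nontrivial centre, then its ring of fractions has some finite degree $n$. We show that the reduced norms $u,v$ of two suitable generators lie in $R$. We then compute, modulo rational modules, that $R/(u,v)$ has dimension $n^2$, and this forces the centre to be $K[[u,v]]$. It also follows that $n$ is the PI degree of the associated graded ring, multiplied in characteristic $p$ by a power of $p$.

Next we turn to the subcoalgebras which, like chain coalgebras, are infinite dimensional but have only finite dimensional proper subcoalgebras. If $R$ is finite over its centre there are infinitely many of them. We prove the converse in characteristic zero, with an explicit bound on their number when the centre is trivial. In characteristic $p$ the converse is false. We show that a plane algebra of PI degree $n$ can be perturbed into one of PI degree $pn$ while keeping any given proper quotient. By iterating, we obtain plane algebras which satisfy no polynomial identity and whose nonzero primes have zero intersection. Their zero ideal is rational in the sense of Dixmier and Moeglin, but it is not locally closed.

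The preliminary material of Section 1 is standard, and no novelty is claimed for Propositions \ref{PI} and \ref{normalform}. As far as we recall, the use of traces to exclude polynomial identities in characteristic zero goes back to Artin and Stafford. The perturbation in Section 4 is a twisted form of the Weyl algebra, an idea close to the Frobenius-constant quantizations of \cite{BK}. No result of \cite{VV2} is used in the proofs.

\section{Plane Coalgebras}

The field $K$ is algebraically closed throughout. Put $F=K\langle\!\langle x,y\rangle\!\rangle$, let $\mm$ be its maximal ideal, and write $(\varphi)$ for the closed ideal generated by $\varphi\in F$. A linear change of variables brings any quadratic tensor of rank two to the form
$$\varphi_2=yx-qxy-\eta x^2,\qquad q\in K^\times,\ \eta\in K.$$
Replacing $y$ by $y-\lambda x$ only changes $\eta$, and for $q\neq 1$ we can make $\eta=0$ in this way.

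\begin{definition}
A plane algebra is an algebra $R=F/(\varphi)$ with $\varphi\equiv\varphi_2$ modulo $\mm^3$. Its continuous dual $C$, for which $C^*=R$, is called a plane coalgebra.
\end{definition}

Let $J$ be the maximal ideal of $R$. The rule for rewriting $yx$ has no overlaps, so the monomials $x^iy^j$ form a topological basis of $R$, and the $J$-adic graded ring is $G=K\langle x,y\rangle/(\varphi_2)$ (see \cite{VV1}). This is a quantum plane or the Jordan plane. It is a Noetherian domain of global dimension two with Hilbert series $(1-t)^{-2}$.

If $q=1$ and $\eta\neq0$, put $N=p$ in characteristic $p>0$ and $N=\infty$ in characteristic zero. In the other cases let $N$ be the multiplicative order of $q$. The centre of $G$ is $K$ when $N=\infty$. Otherwise it is $K[x^N,y^N]$, where for $q\neq1$ we choose $y$ so that $\eta=0$.

We recall some consequences of the theory of complete filtrations \cite{LO}. The ring $R$ is a Noetherian domain, and its one-sided ideals are closed. The $J$-adic order $\ord$ is a valuation, and it extends to the division ring of fractions $Q$. We write $\overline a\in G$ for the leading term of $a\neq0$. A finitely generated module is rational if and only if it is finite dimensional. If $M$ is finitely generated and torsion, then $\dim J^iM/J^{i+1}M$ is eventually a constant $e(M)$. The function $e$ is additive on exact sequences and vanishes precisely on the finite dimensional modules, and $e(R/Ra)=\ord a$.

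Let $\Tt$ be the quotient of the category of finitely generated torsion left $R$-modules by the Serre subcategory of rational ones. Each object $M$ of $\Tt$ has length at most $e(M)$. We write $[M]$ for its class in the Grothendieck group of $\Tt$, which is free abelian on the simple objects. A class is called effective if its coefficients are nonnegative. Everything in this section also holds for right modules.

\begin{lemma}\label{basic}
(i) A nonzero left ideal $I$ is principal if and only if $\Rat(R/I)=0$.\\
(ii) If an ideal $I\neq 0$ is principal on both sides, then $I=Rg=gR$ for every $g\in I$ of least order.\\
(iii) Let $0\neq a\in R$. For all but finitely many $\lambda\in K$, the element $\ell=y-\lambda x$ satisfies $\overline a\notin G\ell$, and then $R/(Ra+R\ell)$ is finite dimensional.\\
(iv) Let $I$ be an ideal and $a,b\in J$ commuting elements such that $R/(I+Ra+Rb)$ is finite dimensional. Then $R/I$ is a PI ring.
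\end{lemma}
\begin{proof}
(i) Write $\varphi=xf_1+yf_2$. The linear parts of $f_1,f_2$ are independent, so $Rf_1+Rf_2=J$. Consider the complex of right modules
$$0\rightarrow R\rightarrow R^2\rightarrow R\rightarrow K\rightarrow0$$
with maps $r\mapsto(f_1r,f_2r)$ and $(r_1,r_2)\mapsto xr_1+yr_2$. It is exact, since its associated graded complex is the Koszul resolution for $G$. Hence $\Tor_1^R(K,I)\simeq\Tor_2^R(K,R/I)$ is the socle of $R/I$. So this socle vanishes if and only if $I$ is free. In an Ore domain, a nonzero left ideal is free if and only if it is principal.

(ii) Write $g=rg'$, where $I=Rg'$. Then $\ord r=0$, so $r$ is a unit. The other side is the same.

(iii) In the ring of fractions of $G$ put $w=x^{-1}y$, so that $x^{-1}wx=qw+\eta$. Every homogeneous element of degree $d$ is $x^df(w)$ for a unique polynomial $f$, and
$$x^{d-1}h(w)\cdot(y-\lambda x)=x^d\,h(qw+\eta)(w-\lambda).$$
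So $\overline a=x^df(w)$ can lie in $G\ell$ only if $f(\lambda)=0$. If $\overline a\notin G\ell$, then $a$ generates a nonzero submodule of $R/R\ell$, which is infinite dimensional by (i). As $e(R/R\ell)=1$, the quotient is finite dimensional.

(iv) By the topological Nakayama lemma, $R/I$ is a finitely generated right module over the image of the commutative ring $K[[a,b]]$. A ring which is finite over a commutative subring is PI \cite[Chapter 13]{MR}.
\end{proof}

A prime ideal of $R$ different from $0$ and $J$ will be called a {\it curve}. A nonzero ideal either contains a power of $J$ or lies in a curve. Curves exist, since the largest commutative quotient of $R$ is a quotient of $K[[x,y]]$ by one nonunit.

\begin{proposition}\label{curves}
Let $P$ be a curve.\\
(i) $P=Rg=gR$ for some $g$, and every nonzero normal element of $R$ is a product of such generators and a unit.\\
(ii) If $P'\neq P$ is another curve, then $P\not\subseteq P'$, and $R/P$ and $R/P'$ have no common composition factor in $\Tt$.\\
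(iii) A nonzero element $a$ has a power in at most $\ord a$ curves.\\
(iv) $P$ is the kernel of a homomorphism $R\rightarrow M_d(L)$ whose image spans $M_d(L)$, for some $d$ and some field $L\supseteq K$.
\end{proposition}
\begin{proof}
(i) In the prime ring $R/P$ no nonzero one-sided ideal is killed by a power of $J$. So the first assertion follows from Lemma \ref{basic}(i),(ii). A normal nonunit $c\neq0$ lies in a curve $gR$, because $R/Rc$ is infinite dimensional. Then $c=gc'$ with $c'$ normal of smaller order, and we use induction.

(ii) Suppose $P=Rg\subseteq P'=Rg'$ and write $g=ag'$. Then $aP'\subseteq P$, and $a\notin P$ since $\ord a<\ord g$. Hence $P'=P$. It follows that $J$ is the only prime containing two distinct curves.

The finitely generated modules killed by a power of $P$ form a Serre subcategory containing the finite dimensional modules. So a common composition factor of $R/P$ and $R/P'$ would be killed by powers of both $P$ and $P'$. It would then be killed by a power of $J$, and would be zero in $\Tt$.

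(iii) For nonzero $a,b$ we have $Rb/Rab\simeq R/Ra$, and therefore
\begin{equation}\label{add}
[R/Rab]=[R/Ra]+[R/Rb].
\end{equation}
So if $a^m\in P$, the composition factors of $R/P$ are among those of $R/Ra$, which has length at most $\ord a$ in $\Tt$. Now apply (ii).

(iv) By Lemma \ref{basic}(iii) there is $\ell\in J$ with $R/(P+R\ell)$ finite dimensional. Thus $R/P$ is PI by Lemma \ref{basic}(iv). By Posner's theorem \cite[Chapter 13]{MR}, inverting its nonzero central elements gives a central simple algebra, and we take for $L$ a splitting field.
\end{proof}

By (ii), the curves are the ideals which are maximal among those of infinite codimension. Hence $P\mapsto P^\perp$ is a bijection from the curves of $R$ to the minimal infinite dimensional subcoalgebras of $C$.

\section{The Centre}

Let $Z$ be the centre of the plane algebra $R$.

\begin{proposition}\label{PI}
If the centre of $Q$ is larger than $K$, and in particular if $Z\neq K$, then $R$ is a PI ring.
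\end{proposition}
\begin{proof}
If $Z\neq K$, take $0\neq z\in Z\cap J$. Choose $\ell$ for $z$ as in Lemma \ref{basic}(iii), and apply Lemma \ref{basic}(iv) to $z$ and $\ell$.

In general, let $\zeta\notin K$ be central in $Q$ and consider the nonzero ideal $I=\{r\in R\mid r\zeta\in R\}$. The left module $R/I$ embeds in $Q/R$, which is the directed union of the modules $Ra^{-1}/R\simeq R/Ra$. So $\Rat(R/I)=0$, and the same holds on the right. Hence $I=Rg=gR$ for some $g$. The element $h=g\zeta$ of $R$ is normal and commutes with $g$. If $g$ or $h$ is a unit, then $\zeta$ or $\zeta^{-1}$ lies in $Z$ and the first case applies. Otherwise $g,h\in J$. No curve $g_0R$ contains both, since $g_0^{-1}g$ would be an element of $I$ of smaller order than $g$. So $R/(Rg+Rh)$ is finite dimensional, and Lemma \ref{basic}(iv) applies again.
\end{proof}

For the rest of this section assume that $R$ is PI. By Posner's theorem $Q$ is obtained by inverting the nonzero elements of $Z$, and it is a central division algebra of finite degree $n$ over the fraction field of $Z$. We do not yet know that $R$ is finite over $Z$.

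Wedderburn's factorization theorem \cite[(16.9)]{L} says that the minimal polynomial of $a\in Q$ over the centre is a product of factors $T-a_i$, with each $a_i$ conjugate to $a$ in $Q$. The reduced characteristic polynomial is a power of the minimal polynomial, so it can be written as
\begin{equation}\label{wed}
(T-a_1)\cdots(T-a_n),\qquad a_i\text{ conjugate to }a.
\end{equation}
In particular, the reduced norm of $a$ is $\Nrd a=a_1\cdots a_n$.

\begin{lemma}\label{norm}
Let $0\neq a\in R$ and $z=\Nrd a$. Then $z\in Z$, $\ord z=n\ord a$, and
$$[R/Rz]=n[R/Ra],\qquad [R/zR]=n[R/aR].$$
If $\ord a=1$, then also $z\in Ra$.
\end{lemma}
\begin{proof}
By (\ref{add}), the map $\delta(b)=[R/Rb]$ extends to a homomorphism from $Q^\times$ to the Grothendieck group of $\Tt$. As this group is abelian, (\ref{wed}) gives $\delta(z)=n\delta(a)$. Likewise $\ord z=n\ord a$.

We claim that if $c,d\in R$ are nonzero normal elements and $\delta(c)-\delta(d)$ is effective, then $c\in dR$. This is clear if $d$ is a unit. Otherwise write $d=gd'$, where $P=gR$ is a curve. By Proposition \ref{curves}(i), $\delta(c)$ is a sum of classes $[R/P_i]$ of curves $P_i$ containing $c$. One of these has a composition factor in common with $R/P$, so $P_i=P$ by Proposition \ref{curves}(ii). Thus $c=gc'$, and the claim follows by induction on $\ord d$, applied to the normal elements $c',d'$. Writing $z=c/d$ with $c,d\in Z$, we conclude that $z\in R$, and so $z\in Z$.

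The equation $\delta(z)=n\delta(a)$ is now the first formula, and the second is symmetric. If $\ord a=1$, then $R/Ra$ is simple in $\Tt$, so it is a composition factor of $R/Rz$. The central element $z$ therefore acts on it as zero in $\Tt$. This means that $z\cdot(R/Ra)$ is finite dimensional, so it is zero by Lemma \ref{basic}(i).
\end{proof}

If a linear operator has finite dimensional kernel and cokernel, its {\it index} will mean $\dim\operatorname{Coker}-\dim\operatorname{Ker}$. Consider the action of a fixed element of $R$ on $R$-modules. If the index is defined on two terms of a short exact sequence, then by the snake lemma it is defined on the third and it is additive. It vanishes on finite dimensional modules, so it is invariant under isomorphism in $\Tt$. Consequently, if $S$ is simple in $\Tt$, the index on $S$ is defined, and $[M]=m[S]$, then the index on $M$ is $m$ times the index on $S$.

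\begin{theorem}\label{centre}
Let $R$ be a plane algebra of PI degree $n$. For all but finitely many $\lambda\in K$, the centre of $R$ is the formal power series ring $K[[u,v]]$ in
$$u=\Nrd(x),\qquad v=\Nrd(y-\lambda x).$$
Moreover, $R$ is free of rank $n^2$ over its centre.
\end{theorem}
\begin{proof}
By Lemma \ref{basic}(iii) we have $\overline u\notin G(y-\lambda x)$ for all but finitely many $\lambda$. Fix such a $\lambda$ and rename $y-\lambda x$ as $y$. By Lemma \ref{norm}, $u,v\in Z\cap J$, $u\in Rx$ and $v\in Ry$. By our choice, $u\notin Ry$.

Thus $u$ acts as zero on the simple object $R/Rx$ of $\Tt$. On the simple object $R/Ry$ its image is a nonzero submodule, hence an infinite dimensional one. So these two objects are not isomorphic. Since
$$[R/Ru]=n[R/Rx],\qquad [R/Rv]=n[R/Ry],$$
every finitely generated module killed by both $u$ and $v$ is finite dimensional. By Lemma \ref{basic}(i), it follows that $v$ acts injectively, with finite dimensional cokernel, on $R/Ru$ and on $R/Rx$. Comparing the two indices gives
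\begin{equation}\label{first}
\dim R/(Ru+Rv)=n\cdot\dim R/(Rx+Rv).
\end{equation}

We compute the last dimension using right modules. The monomials $y^jx^i$ are a basis of $G$, so $R=K[[x]]\oplus yR$. Hence right multiplication by $x$ has index $1$ on $R/yR$. As $[R/vR]=n[R/yR]$, it has index $n$ on $R/vR$. It is also injective on $R/vR$. Indeed, if $rx=vs$, then $s\in Rx$ because $v$ is injective on $R/Rx$, and cancelling $x$ gives $r\in vR$. Therefore $\dim R/(vR+Rx)=n$, and (\ref{first}) becomes
$$\dim R/(Ru+Rv)=n^2.$$

Let a power series ring $Z_0$ in two variables act on $R$ through $u$ and $v$. By the topological Nakayama lemma, $R$ is a finitely generated $Z_0$-module. We have seen that $u,v$ is a regular sequence on it. So $R$ is free over $Z_0$, of rank $n^2$, and in particular $Z_0\subseteq Z$. But $R$ also has rank $n^2$ over $Z$. Hence $Z$ is a finite extension of $Z_0$ with the same fraction field. Since $Z_0$ is integrally closed, $Z=Z_0$.
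\end{proof}

The description of the centre descends to any field $K_0$ over which $R$ is defined. The centre is the kernel of a continuous linear map, so it commutes with completed extension of scalars. A commutative pseudocompact local $K_0$-algebra which becomes $K[[u,v]]$ after such an extension has a two dimensional cotangent space, and the resulting surjection from $K_0[[u,v]]$ is an isomorphism because it becomes one over $K$.

\begin{proposition}\label{degree}
If $R$ has PI degree $n$, then $N$ is finite. We have $n=N$ in characteristic zero, and $n=Np^i$ for some $i\geq0$ in characteristic $p$.
\end{proposition}
\begin{proof}
Keep the notation of the last proof. The elements $\overline u,\overline v$ are central of degree $n$ in $G$, so $N$ is finite and divides $n$. They are not proportional, because $\overline v\in Gy$ and $\overline u\notin Gy$. Since binary forms over $K$ split into linear factors, they are algebraically independent. Hence the order of every nonzero element of $Z$, or of its fraction field, is divisible by $n$.

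Let $a=x^N$. As $\overline a$ is central in $G$, every conjugate $a'$ of $a$ satisfies $\ord(a'-a)>N$. By (\ref{wed}), the coefficient of $T^{n-j}$ in the reduced characteristic polynomial of $a$ is $(-1)^j\binom nj a^j$ plus an element of order greater than $Nj$. So $n$ divides $Nj$ whenever $\binom nj\neq0$ in $K$. Take $j=1$ in characteristic zero, and take for $j$ the largest power of $p$ dividing $n$ in characteristic $p$.
\end{proof}

\section{Finiteness of the Spectrum}

We begin by simplifying the relation when $q\neq1$.

\begin{proposition}\label{normalform}
If $q\neq1$, the generators of $R$ can be chosen so that
$$\varphi=yx-qxy+\sum\lambda_{ij}x^iy^j,$$
where the sum is over the pairs with $i+j\geq3$ and $q^i=q^j=q$.
\end{proposition}
\begin{proof}
Make $\eta=0$, and then adjust the component of $\varphi$ of degree $d$ for $d=3,4,\dots$ in turn. Subtracting from $\varphi$ products $a\varphi b$, with $a,b$ homogeneous of total degree $d-2$, does not change $(\varphi)$. So only the image of this component in $G$ matters.

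A substitution $x\mapsto x+a$, $y\mapsto y+b$, with $a,b$ homogeneous of degree $d-1$, fixes the lower components. It adds $(ya-qay)+(bx-qxb)$ in degree $d$. For $j\geq1$, the choice $a=x^iy^{j-1}$, $b=0$ adds $(q^i-q)x^iy^j$ in $G$. For $i\geq1$, the choice $a=0$, $b=x^{i-1}y^j$ adds $(q^j-q)x^iy^j$. As $q^0\neq q$, every monomial not allowed in the statement can be removed. The successive changes converge $\mm$-adically.
\end{proof}

\begin{lemma}\label{commutator}
Suppose that $\chr K=0$ and $q=1$, and put $c=yx-xy\in R$. Then every element of $cR$ is a commutator $[y,r]$ with $r\in R$.
\end{lemma}
\begin{proof}
Assume $c\neq0$ and let $I=RcR$. The ring $R/I$ is a quotient of $K[[x,y]]$ by a principal ideal, so its socle is zero. Since $c$ has least order in $I$, Lemma \ref{basic}(i),(ii) gives $I=cR$.

The element $\overline c$ commutes with $x$ in $G$, because either $G$ is commutative or $\overline c=\eta x^2$. Therefore
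$$[y,x^{i+1}y^j]=\sum_{k=0}^i x^kcx^{i-k}y^j$$
is an element of $I$ with leading term $(i+1)\overline c\,x^iy^j$. It follows that
$$cx^iy^j-\tfrac1{i+1}[y,x^{i+1}y^j]\in cJ^{i+j+1}.$$
So $cJ^m\subseteq[y,J^{m+1}]+cJ^{m+1}$ for all $m\geq0$, and the lemma follows by completeness.
\end{proof}

\begin{theorem}\label{finite}
(i) If $q$ is not a root of unity, then $R$ has exactly two curves.\\
(ii) If $\chr K=0$, then either $R$ is finite over its centre or $R$ has finitely many prime ideals.

More precisely, suppose that $\chr K=0$ and that $q$ has finite order $k$. If $k>1$, choose generators as in Proposition \ref{normalform}. Put $c=[y^k,x^k]$. If $c=0$ then $R$ is finite over its centre, and if $c\neq0$ then $R$ has at most $\ord c$ curves.
\end{theorem}
\begin{proof}
(i) By Proposition \ref{normalform} we may assume $yx=qxy$. Then $Rx$ and $Ry$ are curves. Let $P$ be any curve, and take $\pi:R\rightarrow M_d(L)$ as in Proposition \ref{curves}(iv). Since $x$ and $y$ are normal, each of $\pi(x),\pi(y)$ is zero or invertible. If both were invertible, taking determinants would give $q^d=1$. So $P$ contains, and hence equals, $Rx$ or $Ry$.

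(ii) By (i), it is enough to prove the more precise statement. If $c=0$, then $R$ is PI by Lemma \ref{basic}(iv) applied to $x^k$ and $y^k$, and Theorem \ref{centre} applies.

Let $c\neq0$. Put $X=x^k$ and $Y=y^k$, and let $S$ be the closed span of the monomials $X^iY^j$. We claim that $S$ is a plane algebra on the generators $X,Y$, with parameter $q$ equal to $1$. For $k=1$ we have $S=R$. For $k>1$, the relation of Proposition \ref{normalform} is homogeneous for the $(\mathbb Z/k)^2$-grading in which $x$ and $y$ have degrees $(1,0)$ and $(0,1)$. Then $S$ is the component of degree zero of $R$, so it is a subalgebra. Since $x^k$ and $y^k$ commute in $G$, the element $c=YX-XY$ is a series in the $X^iY^j$ with $i+j\geq3$. The plane algebra defined by this relation maps to $S$, taking a topological basis to a topological basis. This proves the claim.

By Lemma \ref{commutator} applied to $S$, every positive power of $c$ is a commutator. Let $P$ be a curve of $R$ and take $\pi$ as above. All positive powers of $\pi(c)$ have trace zero. As the characteristic is zero, $\pi(c)$ is nilpotent. Thus every curve contains a power of $c$, and Proposition \ref{curves}(iii) gives the bound.
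\end{proof}

\section{The Case of Positive Characteristic}

In this section $\chr K=p>0$. We use two classical facts. The first is that for a finite purely inseparable field extension $L/L'$, the map of Brauer groups ${\rm Br}(L')\rightarrow{\rm Br}(L)$ is surjective \cite{H}. The second is that the Weyl algebra in characteristic $p$ is an Azumaya algebra of degree $p$ over its centre, which is generated by the $p$-th powers of the two generators \cite{R}.

\begin{proposition}\label{step}
Let $R=F/(\varphi)$ be a plane algebra of PI degree $n$. Let $I$ be an ideal of $F$ properly containing $(\varphi)$, and let $m\geq3$. Then there is $\varphi'\in I$, with $\varphi'\equiv\varphi$ modulo $\mm^m$, such that $F/(\varphi')$ has PI degree $pn$.
\end{proposition}
\begin{proof}
By Theorem \ref{centre}, $Z=K[[u,v]]$, and $R$ is free of rank $p^2n^2$ over $Z'=K[[u^p,v^p]]$. Let $L'\subset L$ be the fraction fields of $Z'\subset Z$. By the first fact above, there are a central simple $L'$-algebra $A$ and an isomorphism of $L$-algebras $A\otimes_{L'}L\simeq M_r(Q)$ for some $r$.

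For $s\in L'$ put
$$W_s=L'\langle U,V\rangle/(U^p-u^p,\ V^p-v^p,\ VU-UV-s).$$
This algebra has the basis $U^iV^j$, $0\leq i,j<p$, and its structure constants are polynomials in $s$. We have $W_0=L$, and $W_s$ is central simple over $L'$ for $s\neq0$. Using this basis, identify each $A\otimes_{L'}W_s$ with $M_r(Q)$ as an $L'$-vector space. Its identity element is the identity matrix, and its product has the form
$$a*b=ab+s\mu_1(a,b)+\dots+s^k\mu_k(a,b),$$
where the $L'$-bilinear maps $\mu_i$ do not depend on $s$.

The ring $\Lambda=M_r(R)$ is a finitely generated free $Z'$-module spanning $M_r(Q)$ over $L'$. So there is $0\neq d\in Z'$ with $d\mu_i(\Lambda,\Lambda)\subseteq\Lambda$ for all $i$. The nonzero ideal $J\cap(I/(\varphi))$ of $R$ contains a central element $z_0\neq0$. Put $z=(z_0^p)^m\in Z'$ and take $s=dz$. Then
$$a*b-ab\in z\Lambda\qquad\text{for all }a,b\in\Lambda.$$
Hence $\Lambda'=(\Lambda,*)$ is a $Z'$-order in the central simple algebra $A\otimes_{L'}W_s$, and $\Lambda'/z\Lambda'=M_r(R/zR)$.

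As $\Lambda'$ is $z$-adically complete, the matrix unit $e_{11}$ lifts to an idempotent $e\in\Lambda'$. Put $B=e\Lambda'e$, so that
$$B/zB\simeq R/zR$$
as $Z'$-algebras. The $Z'$-module $B$ is a direct summand of $\Lambda'$, so it is free, and this isomorphism shows that its rank is $p^2n^2$. The algebra $B\otimes_{Z'}L'$ is a corner of a central simple algebra, so it is central simple. Thus $B$ is a prime ring of PI degree $pn$.

It remains to find a presentation of $B$. The maximal ideal of $Z'$ lies in the Jacobson radical $J_B$ of $B$, so $zB\subseteq J_B^m$. Hence $B$ is a complete local ring with residue field $K$, and any lifts of $x,y\in R/zR$ span $J_B/J_B^2$. Such lifts define a continuous surjection $\theta:F\rightarrow B$ with $\theta(\mm^m)=J_B^m$, which reduces modulo $z$ to the natural map $F\rightarrow R/zR$. In particular $\operatorname{Ker}\theta\subseteq I$ and $\theta(\varphi)\in zB\subseteq\theta(\mm^m)$. So there is $\varphi'\in\operatorname{Ker}\theta$ with $\varphi'\equiv\varphi$ modulo $\mm^m$.

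Now $B$ is a prime quotient of the plane algebra $F/(\varphi')$. A proper prime quotient has at most two prime ideals, by Proposition \ref{curves}(ii). But $B$ has a prime ideal lying over each prime of $Z'$. Therefore $B\simeq F/(\varphi')$.
\end{proof}

\begin{theorem}\label{wild}
Let $F/(\varphi)$ be a plane algebra of PI degree $n$ in characteristic $p$, and let $m\geq3$. There is $\psi\equiv\varphi$ modulo $\mm^m$ such that the plane algebra $R=F/(\psi)$ has curves $P_0,P_1,\dots$ with $R/P_i$ of PI degree $np^i$. This algebra is not PI, its ring of fractions has centre $K$, and $\bigcap_iP_i=0$.
\end{theorem}
\begin{proof}
First note that a plane algebra $R'$ of PI degree $n'$ has a curve whose quotient has PI degree $n'$. Indeed, $R'$ is free over its centre $K[[u,v]]$, and it becomes Azumaya after inverting some central $d\neq0$. Choose $f=u-\lambda v$ not dividing $d$. Then $R'/fR'$ is free over $K[[u,v]]/(f)$ and becomes central simple of degree $n'$ over the fraction field of this ring. So $fR'$ is the required curve.

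Put $\psi_0=\varphi$. Suppose we have a plane algebra $F/(\psi_i)$ of PI degree $np^i$, and closed prime ideals $\PP_0,\dots,\PP_{i-1}$ of $F$ containing $\psi_i$, with $F/\PP_j$ infinite dimensional of PI degree $np^j$. Let $\PP_i$ be the preimage in $F$ of a curve of $F/(\psi_i)$ whose quotient has PI degree $np^i$. Each of $\PP_0,\dots,\PP_i$ has nonzero image in the domain $F/(\psi_i)$, and hence so does their intersection. Proposition \ref{step} gives
$$\psi_{i+1}\in\PP_0\cap\dots\cap\PP_i,\qquad\psi_{i+1}\equiv\psi_i\pmod{\mm^{m+i}},$$
such that $F/(\psi_{i+1})$ has PI degree $np^{i+1}$. This continues the induction.

The $\psi_i$ converge to a series $\psi\equiv\varphi$ modulo $\mm^m$. Each $\PP_j$ is closed and contains $\psi_i$ for $i\geq j$, so it contains $\psi$. Therefore $R=F/(\psi)$ has the prime ideals $P_j=\PP_j/(\psi)$, with infinite dimensional quotients of PI degree $np^j$. These degrees are unbounded, so $R$ is not PI, and the $P_j$ are distinct curves. The remaining assertions follow from Propositions \ref{PI} and \ref{curves}(iii).
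\end{proof}

We can now collect the results of Sections 2, 3 and 4.

\begin{corollary}
Fix a quadratic relation $\varphi_2$, and let $C$ range over the plane coalgebras with this quadratic part.\\
(i) The centre of $C^*$ is either $K$ or a power series ring in two variables. In the second case $C^*$ is free over it, of some finite rank $n^2$.\\
(ii) If $N=\infty$, the centre is always $K$. If $N$ is finite, the values of $n$ which occur are $N$ in characteristic zero, and $N,Np,Np^2,\dots$ in characteristic $p$.\\
(iii) If $\chr K=0$ or $N=\infty$, then $C^*$ has centre $K$ if and only if $C$ has finitely many minimal infinite dimensional subcoalgebras.\\
(iv) In all other cases, there is a $C$ such that $C^*$ has centre $K$ while $C$ has infinitely many minimal infinite dimensional subcoalgebras and is their sum.
\end{corollary}
\begin{proof}
Part (i) is Proposition \ref{PI} together with Theorem \ref{centre}. If $N$ is finite, then $F/(\varphi_2)$ has PI degree $N$. So (ii) follows from Propositions \ref{degree} and \ref{step}, and (iv) follows from Theorem \ref{wild}, since $\bigcap_iP_i=0$ means that $\sum_iP_i^\perp=C$.

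For (iii), an algebra finite over $K[[u,v]]$ has infinitely many curves, by lying over. The converse is Theorem \ref{finite}, because in characteristic $p$ the condition $N=\infty$ says that $q$ is not a root of unity.
\end{proof}

\begin{thebibliography}{VV2}

\bibitem[A1]{A1}
M. Artin, \emph{Maximal orders of global dimension and Krull dimension two}, Invent. Math. {\bf 84} (1986), 195--222.

\bibitem[A2]{A2}
M. Artin, \emph{Some problems on three-dimensional graded domains}, in: Representation Theory and Algebraic Geometry, London Math. Soc. Lecture Note Ser. {\bf 238}, Cambridge Univ. Press, 1997, 1--19.

\bibitem[BK]{BK}
R. Bezrukavnikov, D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. {\bf 21} (2008), 409--438.

\bibitem[H]{H}
G. Hochschild, \emph{Simple algebras with purely inseparable splitting fields of exponent 1}, Trans. Amer. Math. Soc. {\bf 79} (1955), 477--489.

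\bibitem[I1]{I1}
M.C. Iovanov, \emph{The finite Rat-splitting for coalgebras}, arXiv:math/0612478.

\bibitem[I2]{I2}
M.C. Iovanov, \emph{Triangular matrix coalgebras and applications}, arXiv:1704.06708.

\bibitem[L]{L}
T.Y. Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Grad. Texts in Math. {\bf 131}, Springer, 2001.

\bibitem[LO]{LO}
H. Li, F. Van Oystaeyen, \emph{Zariskian Filtrations}, Kluwer, 1996.

\bibitem[MR]{MR}
J.C. McConnell, J.C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. {\bf 30}, Amer. Math. Soc., 2001.

\bibitem[R]{R}
P. Revoy, \emph{Alg\`ebres de Weyl en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. A {\bf 276} (1973), 225--228.

\bibitem[VV1]{VV1}
M. Van den Bergh, M. Van Gastel, \emph{Graded modules of Gelfand--Kirillov dimension one over three-dimensional Artin--Schelter regular algebras}, J. Algebra {\bf 196} (1997), 251--282.

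\bibitem[VV2]{VV2}
M. Van den Bergh, M. Van Gastel, \emph{On the structure of non-commutative regular local rings of dimension two}, Comm. Algebra {\bf 30} (2002).

\end{thebibliography}
\end{document}
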